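\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BC}{{\mathbb {C}}}
\newcommand{\BF}{{\mathbb {F}}}
\newcommand{\BR}{{\mathbb {R}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\Ric}{{\mathrm{Ric}}}
\newcommand{\Herm}{{\mathrm{Herm}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Diamagnetic inequality]{A Sharp Diamagnetic Inequality for Sums of Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sum of the first $N$ eigenvalues of a connection Laplacian is at least one half of the corresponding sum for the trivial bundle of the same rank, on every compact Riemannian manifold. The factor one half is optimal in every rank. This determines the best constant in the spectral comparison theorem of Gallot and Meyer. The case of equality characterizes the round $n$-sphere, among $n$-manifolds with an involution, by $n+2$ eigenvalues.
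\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $M$ be a compact Riemannian manifold. If $M$ has a boundary, we fix either the Dirichlet or the Neumann condition. Let $E$ be a real or complex vector bundle of rank $r$ over $M$ with a metric and a compatible connection $\nabla$, and let $W$ be a smooth field of self-adjoint endomorphisms of $E$. Denote by $\lambda_1\leq\lambda_2\leq\cdots$ the eigenvalues of
$$H=\nabla^{\ast}\nabla+W.$$
For a smooth real function $V$, denote by $\mu_1(V)\leq \mu_2(V)\leq\cdots$ the eigenvalues of $\Delta+V$, where $\Delta\geq 0$ is the Laplacian on functions, and put $\mu_j=\mu_j(0)$. Our aim is to find the best lower bound for the numbers $\lambda_a$ in terms of the numbers $\mu_j(V)$ when $W\geq V$, with no assumption on the geometry of $M$ or of $E$.

The diamagnetic inequality (\cite{Sim}, \cite{HSU}) gives $\lambda_1\geq\mu_1(V)$ and $\tr (e^{-tH})\leq r\,\tr (e^{-t(\Delta+V)})$. The analogous statements for higher eigenvalues and for sums of eigenvalues are false. For instance, the flat M\"obius bundle over the unit circle has $\lambda_1=\lambda_2=1/4$, while $\mu_1=0$ and $\mu_2=1$. Several weaker substitutes are known. Erd\H{o}s, Loss and Vougalter \cite{ELV} and Frank \cite{Fra} bound sums of magnetic eigenvalues by semiclassical expressions, and their bounds for general fields rest on an estimate for the scalar heat kernel. Gallot and Meyer \cite{GM} proved in 1988 a comparison theorem that needs no such input. In the form given to it by Bordoni \cite{Bor}, it says that for a real bundle and for all $k\geq 1$,
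\begin{equation}\label{GM}
\lambda_{k(r+1)}\geq (1-c)\,\mu_1(V)+c\,\mu_{k+1}(V),\qquad c=\frac{1}{8(r+1)^2}.
\end{equation}
This leaves two questions open. What is the best constant in \eqref{GM}? Is there a comparison whose constant does not tend to zero as the rank grows? We are not aware of an earlier answer to either question, and we answer both. The best constant is $1/(2(r+1))$, and it comes from an inequality for sums of eigenvalues whose constant is $1/2$ in every rank.

\subsection{Main results}
The spectrum of $\Delta+V$ acting on the trivial bundle of rank $r$ is the sequence $\mu_{\lceil a/r\rceil}(V)$, $a\geq 1$. Our main theorem compares $H$ with this operator.

\begin{thm}\label{main thm}
Let $V_1,V_2$ be smooth real functions on $M$ with $W\geq \frac12(V_1+V_2)$. Then for all $N\geq 1$, we have
$$\sum_{a=1}^{N}\lambda_a\;\geq\; \frac12\sum_{a=1}^{N}\mu_{\lceil a/r\rceil}(V_1)+\frac N2\,\mu_1(V_2).$$
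In particular, if $W=0$, then $\sum_{a=1}^{N}\lambda_a\geq \frac12\sum_{a=1}^{N}\mu_{\lceil a/r\rceil}$.
\end{thm}

\begin{cor}\label{individual}
Assume that $W\geq V$. For all $k\geq 1$ and $N\geq rk$, we have
$$\lambda_N\geq (1-c)\,\mu_1(V)+c\,\mu_{k+1}(V),\qquad c=\frac12\Big(1-\frac{rk}{N}\Big).$$
\end{cor}

For $N=k(r+1)$ this is \eqref{GM} with $c=1/(2(r+1))$. For $N=2rk$ the constant is $1/4$, whatever the rank. The next theorem shows that these constants cannot be improved.

\begin{thm}\label{optimal}
Let $m>r\geq 1$ and $k\geq 1$. The following hold for real bundles and for complex bundles of rank $r$, with all the potentials equal to zero.
\begin{enumerate}
\item There is a bundle over a closed connected manifold for which Theorem \ref{main thm} is an equality with $N=m$, both sides being positive.
\item For $N=km$, Corollary \ref{individual} becomes false if $c$ is replaced by any larger number, even if $M$ is required to be closed and connected.
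\end{enumerate}
In particular, the best constant in \eqref{GM} is $1/(2(r+1))$ for all $r$ and $k$.
\end{thm}

\begin{rmk}
When $N>rk$ and $k$ does not divide $N$, we do not determine the best constant in Corollary \ref{individual}. Since $\lambda_N\leq\lambda_{k\lceil N/k\rceil}$, it lies between $\frac12(1-rk/N)$ and $\frac12(1-r/\lceil N/k\rceil)$.
\end{rmk}

We record two more consequences. The first says that any connection can be removed from a Riesz mean at the cost of halving the kinetic energy. We write $x_-=\max(-x,0)$.

\begin{cor}\label{Riesz}
If $W\geq V$ and $\gamma\geq 1$, then $\tr\,H_-^{\gamma}\leq r\cdot\tr\,(\frac12\Delta+V)_-^{\gamma}$.
\end{cor}

\begin{cor}\label{kernel}
Assume that $M$ is closed and that $W\geq -K$ for a constant $K\geq 0$. For every $k\geq 1$ with $\mu_{k+1}>2K$, we have
$$\dim\ker H\leq \frac{rk\,\mu_{k+1}}{\mu_{k+1}-2K}.$$
In particular, $\dim\ker H\leq r$ whenever $K<\mu_2/(2(r+1))$.
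\end{cor}

By the formulas of Bochner and Lichnerowicz, Corollary \ref{kernel} bounds the first Betti number when $\Ric\geq -K$, and it bounds the number of harmonic spinors when the scalar curvature is at least $-4K$.

We now turn to the case of equality. Colin de Verdi\`ere \cite{CdV} showed that any finite part of the spectrum of $\Delta$ can be prescribed on a closed connected manifold of dimension at least three. Hence finitely many eigenvalues never determine such a manifold. This changes as soon as one knows the parity of the eigenfunctions under an involution.

\begin{thm}\label{involution}
Let $M$ be closed and connected of dimension $n\geq 2$, and let $\sigma\neq \mathrm{id}$ be an isometric involution of $M$. Let $\alpha_1\leq\alpha_2\leq\cdots$ be the eigenvalues of $\Delta$ on $\sigma$-odd functions, and let $\beta$ be its smallest positive eigenvalue on $\sigma$-even functions. Then for all $N\geq 2$, we have
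$$\alpha_1+\cdots+\alpha_N\geq \frac{N-1}{2}\,\beta.$$
If $N\geq n+1$, equality holds if and only if $N=n+1$, $M$ is a round sphere and $\sigma$ is the antipodal map.
\end{thm}

In particular, the theorem of Colin de Verdi\`ere has no analogue for the odd and even spectra of a double cover. Without an involution we have the following variant.

\begin{thm}\label{cubic}
Let $M$ be closed and connected of dimension $n\geq 2$. Let $\lambda$ be the smallest positive eigenvalue of $\Delta$, let $N\geq 2$ be its multiplicity, and let $\lambda'$ be the smallest eigenvalue greater than $\lambda$. Assume that $\int_M f^3=0$ for every eigenfunction $f$ with eigenvalue $\lambda$. Then
$$\lambda'\leq \frac{2N}{N-1}\,\lambda.$$
If $N\geq n+1$, equality holds if and only if $M$ is a round sphere.
\end{thm}

\begin{rmk}
It is a classical problem whether a manifold isospectral to the round sphere $S^n$ must be round. Tanno \cite{Tan} proved this for $n\leq 6$. Theorem \ref{cubic} shows, in every dimension, that such a manifold is round if and only if the cubic form $\int_Mf^3$ vanishes on its first eigenspace. We do not prove that this form vanishes, so we do not settle that problem.
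\end{rmk}

\subsection{Organization of the paper and remarks on the proofs}
The usual proof of the diamagnetic inequality replaces a section $s$ by the function $|s|$. This does not increase the energy, but it destroys orthogonality, so it is badly suited to higher eigenvalues. We take instead the modulus of all $N$ eigensections at once. We view them as a linear map $S(x)$ from an $N$-dimensional space to the fiber $E_x$, and we form the $N\times N$ matrix $R=(S^{\ast}S)^{1/2}$. Its entries are ordinary functions on $M$. Theorem \ref{main thm} follows by estimating the energy of $R$ in two ways.

On the geometric side, the energy of $R$ is at most twice the energy of $S$. This is where the factor $1/2$ enters. It comes from a matrix inequality of Araki and Yamagami \cite{AY}, in the refined form due to Kittaneh \cite{Kit}. On the spectral side, we expand $R$ in scalar eigenfunctions. The total mass of the coefficients is $N$. The new point is that, because $R$ has rank at most $r$, no single coefficient can have mass greater than $r$. The lower bound then follows by filling the lowest levels first, as in the argument of Li and Yau \cite{LY}.

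The examples for Theorem \ref{optimal} are built from tautological bundles over Grassmannians. Maps to projective spaces and Grassmannians were used to bound the first eigenvalue of a K\"ahler manifold by Bourguignon, Li and Yau \cite{BLY} and by Arezzo, Ghigi and Loi \cite{AGL}, and the ratio $N/(N-r)$ already occurs in their bounds. The integration by parts in the proof of Theorem \ref{cubic} is a form of the basic sum rule used by Bonifacio and Hinterbichler \cite{BH}.

Section 2 fixes the notation and collects the facts that we quote. Section 3 defines the modulus, states the two estimates for it, and deduces Theorem \ref{main thm} and its corollaries. The spectral estimate is proved in Section 4 and the geometric estimate in Section 5. Section 6 contains the proof of Theorem \ref{optimal}, and Section 7 the proofs of Theorems \ref{involution} and \ref{cubic}. The matrix inequality is proved in the Appendix.

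\section{Preliminary}

\subsection{Notation}
Let $\BF$ be $\BR$ or $\BC$, according as $E$ is real or complex. Ranks and multiplicities are counted over $\BF$. We write $I$ for the identity matrix and $\Herm_N$ for the real vector space of self-adjoint $N\times N$ matrices over $\BF$. For a linear map $S$ between finite dimensional inner product spaces, we put
$$\|S\|^2=\tr(S^{\ast}S),\qquad |S|=(S^{\ast}S)^{1/2}.$$
The maps $S$ and $|S|$ have the same rank and the same norm. If $S$ depends on a point of $M$, then $\|\nabla S\|^2=\sum_i\|\nabla_{e_i}S\|^2$, where $(e_i)$ is an orthonormal basis of the tangent space. We use $\|dR\|^2$ in the same way for a matrix valued function $R$. All integrals are taken with respect to the Riemannian measure, scaled to have total mass one.

\subsection{Scalar operators}
The form domain of $\Delta+V$ is $H^1_0(M)$ in the Dirichlet case and $H^1(M)$ otherwise. It contains all Lipschitz functions, with the proviso that in the Dirichlet case they vanish on the boundary. Let $(f_j)$ be an orthonormal basis of real eigenfunctions, with eigenvalues $\mu_j(V)$. Let $R$ be a matrix valued function with entries in the form domain, and put $A_j=\int f_jR$. The spectral theorem, applied to each entry, gives
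\begin{equation}\label{Parseval}
\int\|R\|^2=\sum_j\|A_j\|^2,\qquad \int\big(\|dR\|^2+V\|R\|^2\big)=\sum_j\mu_j(V)\|A_j\|^2.
\end{equation}

We will use the following theorem in Section 6.

\begin{thm}[\cite{CdV}]\label{CdV}
Let $Y$ be a closed connected manifold of dimension at least three, and let $0<a_2\leq\cdots\leq a_p$. There is a metric on $Y$ with $\mu_j=a_j$ for $2\leq j\leq p$.
\end{thm}

\subsection{Matrices}

\begin{lem}\label{trace rank}
If a square matrix $X$ has rank at most $r$, then $|\tr X|^2\leq r\|X\|^2$.
\end{lem}

\begin{proof}
Let $Q$ be the orthogonal projection onto the image of $X$. Then $\tr X=\tr(QX)$ and $\|Q\|^2\leq r$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}[\cite{AY}, \cite{Kit}]\label{matrix lemma}
Let $F$ be a finite dimensional inner product space over $\BF$. For any linear maps $S,T:\BF^N\rightarrow F$, we have
$$\big\||S|-|T|\big\|^2+\big(\|S\|-\|T\|\big)^2\leq 2\|S-T\|^2.$$
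\end{lem}

The short proof is given in Appendix A.

\subsection{Grassmannians}\label{sec Grassmannian}
Let $m>r$, and let $X\subset\Herm_m$ be the manifold of orthogonal projections $\Pi$ of rank $r$, with the metric induced by $\|\cdot\|$. It is connected. Put $d=\dim_{\BR}\BF$, so that $\dim X=dr(m-r)$. The group $G=O(m)$, respectively $G=U(m)$, acts transitively on $X$ by conjugation. The metric is induced by a bi-invariant metric on $G$, so the Laplacian of $X$ is a positive multiple of the Casimir operator.

We recall the decomposition of $L^2(X)$ (see \cite{JC}, or Chapter V, Section 4 of \cite{Hel}). Its irreducible constituents are indexed by the integer sequences $\kappa_1\geq\cdots\geq\kappa_p\geq 0$, where $p=\min(r,m-r)$. The highest weight is $(2\kappa_1,\ldots,2\kappa_p,0,\ldots)$ in the real case and $(\kappa_1,\ldots,\kappa_p,0,\ldots,0,-\kappa_p,\ldots,-\kappa_1)$ in the complex case. Up to a positive factor, the Casimir eigenvalues are
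$$\sum_{i=1}^{p}2\kappa_i(2\kappa_i+m-2i)\qquad\text{and}\qquad\sum_{i=1}^{p}2\kappa_i(\kappa_i+m+1-2i)$$
respectively. The constituent $\kappa=(1,0,\ldots,0)$ is spanned by the entries of $\Pi-\frac rmI$.

\begin{lem}\label{first eigenvalue}
The smallest positive eigenvalue of the Laplacian of $X$ is $dm$.
\end{lem}

\begin{proof}
Since $2i\leq m$, every term in the two sums above is nonnegative, and the first term increases with $\kappa_1$. So the smallest positive eigenvalue belongs to $\kappa=(1,0,\ldots,0)$. It is the Rayleigh quotient of $\Pi-\frac rmI$. As $\Pi$ is an isometric embedding, $\|d\Pi\|^2=\dim X$. Also $\|\Pi-\frac rmI\|^2=r(m-r)/m$. The quotient of these two numbers is $dm$.
\end{proof}

\section{The modulus and the comparison theorem}

\subsection{The modulus}
Fix $N\geq 1$, and let $s_1,\ldots,s_N$ be smooth $L^2$-orthonormal sections of $E$. In the Dirichlet case we assume that they vanish on the boundary. For $x\in M$, let $S(x):\BF^N\rightarrow E_x$ be the linear map that sends the $a$-th basis vector to $s_a(x)$.

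\begin{defn}
The modulus of the family $(s_a)$ is the function $R=|S|:M\rightarrow\Herm_N$. We also put $\rho=\|S\|=\|R\|$.
\end{defn}

The matrix $R(x)^2=S(x)^{\ast}S(x)$ is the Gram matrix of the vectors $s_a(x)$, which lie in a space of dimension $r$. Hence
\begin{equation}\label{two properties}
\mathrm{rank}\,R(x)\leq r\quad\text{for all }x\in M,\qquad\qquad\int R^2=I.
\end{equation}
Taking the trace, we get $\int\rho^2=N$.

\subsection{The two estimates}

\begin{prop}[the geometric side]\label{geometric side}
The functions $R$ and $\rho$ are Lipschitz and lie in the form domain. Almost everywhere on $M$, we have
$$\|dR\|^2+|d\rho|^2\leq 2\|\nabla S\|^2=2\sum_{a=1}^N|\nabla s_a|^2.$$
\end{prop}

\begin{prop}[the spectral side]\label{spectral side}
Let $R:M\rightarrow\Herm_N$ be any function with entries in the form domain that satisfies \eqref{two properties}. For every smooth real function $V$, we have
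$$\int\big(\|dR\|^2+V\|R\|^2\big)\geq\sum_{a=1}^{N}\mu_{\lceil a/r\rceil}(V).$$
\end{prop}

\subsection{The two estimates imply the main theorem}
In this subsection we take both propositions for granted. They are proved in the next two sections.

\begin{proof}[Proof of Theorem \ref{main thm}]
Let $s_1,\ldots,s_N$ be orthonormal eigensections of $H$ with eigenvalues $\lambda_1,\ldots,\lambda_N$. The hypothesis on $W$ gives
$$2\sum_{a=1}^{N}\lambda_a=2\sum_{a=1}^N\int\big(|\nabla s_a|^2+\langle s_a,Ws_a\rangle\big)\geq\int\big(2\|\nabla S\|^2+(V_1+V_2)\rho^2\big).$$
By Proposition \ref{geometric side} and the identity $\rho=\|R\|$, the right hand side is at least
$$\int\big(\|dR\|^2+V_1\|R\|^2\big)+\int\big(|d\rho|^2+V_2\rho^2\big).$$
Proposition \ref{spectral side} bounds the first integral from below by $\sum_{a\leq N}\mu_{\lceil a/r\rceil}(V_1)$. The second integral is at least $\mu_1(V_2)\int\rho^2=N\mu_1(V_2)$. The theorem follows. For its last assertion, take $V_1=V_2=0$ and use $\mu_1\geq 0$.
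\end{proof}

\begin{proof}[Proof of Corollary \ref{individual}]
Take $V_1=V_2=V$. We have $\mu_{\lceil a/r\rceil}(V)\geq\mu_1(V)$ for $a\leq rk$, and $\mu_{\lceil a/r\rceil}(V)\geq\mu_{k+1}(V)$ for $a>rk$. Therefore
$$N\lambda_N\geq\sum_{a=1}^N\lambda_a\geq\frac{N+rk}{2}\,\mu_1(V)+\frac{N-rk}{2}\,\mu_{k+1}(V).$$
Dividing by $N$ gives the corollary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Riesz}]
Put $\nu_a=\frac12\mu_{\lceil a/r\rceil}(2V)$. These are the eigenvalues of $\frac12\Delta+V$, each repeated $r$ times. Theorem \ref{main thm} with $V_1=2V$ and $V_2=0$ gives $\sum_{a\leq N}\lambda_a\geq\sum_{a\leq N}\nu_a$ for all $N$. Hence for every real $t$,
$$\sum_a(\lambda_a+t)_-=\max_{N\geq 0}\sum_{a\leq N}(-t-\lambda_a)\leq\max_{N\geq 0}\sum_{a\leq N}(-t-\nu_a)=\sum_a(\nu_a+t)_-.$$
For $\gamma=1$, take $t=0$. For $\gamma>1$, integrate in $t$ using the identity $x_-^{\gamma}=\gamma(\gamma-1)\int_0^{\infty}t^{\gamma-2}(x+t)_-\,dt$.
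\end{proof}

\begin{proof}[Proof of Corollary \ref{kernel}]
Let $h=\dim\ker H$. We may assume that $h\geq rk$. We have $\lambda_h\leq 0$, and $\mu_1=0$ because $M$ is closed. Corollary \ref{individual} with $V=-K$ and $N=h$ gives
$$0\geq -K+\frac12\Big(1-\frac{rk}{h}\Big)\mu_{k+1}.$$
This is the first assertion. If $k=1$ and $K<\mu_2/(2(r+1))$, then the resulting bound for $h$ is less than $r+1$, which gives the second assertion.
\end{proof}

\begin{rmk}
Let $M$ be closed and connected, of dimension $n$ and diameter $D$, with $\Ric\geq -K$ and $K\geq 0$. Chen and Wang \cite{CW} proved that $\mu_2\geq\pi^2/D^2-K/2$. Applying Corollary \ref{kernel} to the Hodge Laplacian on $1$-forms, we get
$$KD^2<\frac{2\pi^2}{4n+5}\quad\Longrightarrow\quad b_1(M)\leq n.$$
The same argument with \eqref{GM} gives a threshold of order $n^{-2}$.
\end{rmk}

\section{The spectral side}

The next lemma is the key step. It plays the role of an exclusion principle for the modulus.

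\begin{lem}\label{exclusion}
Let $R\in L^2(M,\Herm_N)$ satisfy \eqref{two properties}, and let $f$ be a real function with $\int f^2=1$. Then the matrix $A=\int fR$ satisfies $\|A\|^2\leq r$.
\end{lem}

\begin{proof}
The matrix $A$ is self-adjoint, so
$$\|A\|^2=\tr(A^2)=\int f\,\tr(RA).$$
At each point the matrix $RA$ has rank at most $r$. By the Cauchy--Schwarz inequality and Lemma \ref{trace rank}, we get
$$\|A\|^4\leq\int|\tr(RA)|^2\leq r\int\|RA\|^2=r\,\tr\Big(A\Big(\int R^2\Big)A\Big)=r\|A\|^2.$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spectral side}]
Let $(f_j)$ be an orthonormal basis of real eigenfunctions of $\Delta+V$, and put $w_j=\|\int f_jR\|^2$. By Lemma \ref{exclusion}, \eqref{Parseval} and \eqref{two properties}, we have
$$0\leq w_j\leq r,\qquad\sum_jw_j=N,\qquad\int\big(\|dR\|^2+V\|R\|^2\big)=\sum_j\mu_j(V)w_j.$$
Let $p=\lceil N/r\rceil$, and let $w_j^0$ be the number of integers $1\leq a\leq N$ with $\lceil a/r\rceil=j$. Then $w_j^0=r$ for $j<p$, $w_j^0=0$ for $j>p$, and $\sum_jw_j^0=N$. Hence
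$$\sum_j\mu_j(V)w_j-\sum_{a=1}^N\mu_{\lceil a/r\rceil}(V)=\sum_j\big(\mu_j(V)-\mu_p(V)\big)(w_j-w_j^0).$$
For $j<p$ both factors on the right are nonpositive, for $j>p$ both are nonnegative, and the term $j=p$ vanishes. So the sum is nonnegative.
\end{proof}

\section{The geometric side}

\begin{proof}[Proof of Proposition \ref{geometric side}]
Let $c$ be a smooth path from $x$ to $y$, and let $\tau:E_y\rightarrow E_x$ be the parallel transport along $c$. Since $\tau$ is an isometry, the map $T=\tau S(y)$ satisfies $|T|=R(y)$ and $\|T\|=\rho(y)$. Lemma \ref{matrix lemma} gives
\begin{equation}\label{difference}
\|R(x)-R(y)\|^2+|\rho(x)-\rho(y)|^2\leq 2\|S(x)-\tau S(y)\|^2.
\end{equation}
The norm $\|S(x)-\tau S(y)\|$ is at most the length of $c$ times $\sup_M\|\nabla S\|$. Hence $R$ and $\rho$ are Lipschitz on each component of $M$. They vanish wherever $S$ vanishes, so they lie in the form domain.

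By Rademacher's theorem, $R$ and $\rho$ are differentiable at almost every interior point $x$. Fix such a point and a unit tangent vector $e$ at $x$. Apply \eqref{difference} to the geodesic from $x$ to $y=\exp_x(te)$, divide by $t^2$ and let $t\rightarrow 0$. We obtain
$$\|dR(e)\|^2+|d\rho(e)|^2\leq 2\|\nabla_eS\|^2.$$
Summing over an orthonormal basis of the tangent space gives the required inequality.
\end{proof}

The proof of Theorem \ref{main thm} and of its three corollaries is now complete.

\section{The optimality of the constants}

\subsection{The tautological bundle}
Let $X$, $G$ and $d$ be as in Section \ref{sec Grassmannian}. Let $E\subset X\times\BF^m$ be the bundle whose fiber at $\Pi$ is the image of $\Pi$, with the connection obtained by applying $\Pi$ to the ordinary derivative. For $v\in\BF^m$, let $s_v$ be the section $\Pi\mapsto\Pi v$.

\begin{lem}\label{tautological}
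The sections $s_v$ form a space of dimension $m$, and for all $v\in\BF^m$ we have
$$\int|\nabla s_v|^2=\frac{d(m-r)}{2}\int|s_v|^2.$$
\end{lem}

\begin{proof}
The forms $v\mapsto\int|s_v|^2$ and $v\mapsto\int|\nabla s_v|^2$ are $G$-invariant, so they are multiples of $|v|^2$. It is therefore enough to compute their traces. The first trace is $\int\|\Pi\|^2=r$, and in particular $v\mapsto s_v$ is injective.

A tangent vector at $\Pi$ is a matrix $\xi\in\Herm_m$ with $\xi=\Pi\xi+\xi\Pi$. Such a matrix is off-diagonal with respect to $\Pi$, so $\|\Pi\xi\|^2=\frac12\|\xi\|^2$. Since $\nabla_{\xi}s_v=\Pi\xi v$, the second trace is $\frac12\dim X=\frac12dr(m-r)$. The quotient of the two traces is $d(m-r)/2$.
\end{proof}

\subsection{The proof of Theorem \ref{optimal}}
For (1), take the bundle $E\rightarrow X$ above. Lemma \ref{tautological} and the min-max principle give $\lambda_m\leq d(m-r)/2$. Lemma \ref{first eigenvalue} gives $\mu_{\lceil a/r\rceil}\geq dm$ for $a>r$. Together with Theorem \ref{main thm}, we get
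$$\frac{dm(m-r)}{2}\geq\sum_{a=1}^m\lambda_a\geq\frac12\sum_{a=1}^m\mu_{\lceil a/r\rceil}\geq\frac{dm(m-r)}{2}.$$
So equality holds throughout.

For (2), let $0<\epsilon<dm$. By Theorem \ref{CdV}, there is a closed connected Riemannian manifold $Y$ with $\mu_j(Y)=\epsilon$ for $2\leq j\leq k$ and $\mu_{k+1}(Y)=dm$. Let $M=X\times Y$, and pull back $E$ to $M$. The scalar eigenvalues of $M$ are the sums of those of $X$ and those of $Y$. By Lemma \ref{first eigenvalue}, exactly $k$ of them are less than $dm$, so
$$\mu_1(M)=0,\qquad\mu_{k+1}(M)=dm.$$
Let $f_1,\ldots,f_k$ be the first $k$ eigenfunctions of $Y$. The sections $f_js_v$ span a space of dimension $km$. By Lemma \ref{tautological}, the Rayleigh quotient on this space is at most $d(m-r)/2+\epsilon$. Hence
$$\frac{\lambda_{km}}{\mu_{k+1}(M)}\leq\frac12\Big(1-\frac rm\Big)+\frac{\epsilon}{dm}.$$
The first term on the right is the constant $c$ of Corollary \ref{individual} for $N=km$, and $\epsilon$ is arbitrarily small. This proves (2). The last assertion of the theorem is the case $m=r+1$. \qed

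\section{The round sphere}

Throughout this section $M$ is closed and connected of dimension $n\geq 2$. We regard maps to $\BR^N$ as column vectors. Recall that the first two positive eigenvalues of the unit sphere $S^n$ are $n$ and $2(n+1)$. The first has multiplicity $n+1$ and its eigenfunctions are odd, while the eigenfunctions of the second are even. It follows that the round spheres give equality in Theorems \ref{involution} and \ref{cubic}, with $N=n+1$.

\subsection{A rigidity lemma}

\begin{lem}\label{rigidity}
Let $N\geq n+1$ and $b>0$. Let $u:M\rightarrow S^{N-1}\subset\BR^N$ be a smooth map such that
$$\Delta(uu^{t})=b\Big(uu^{t}-\frac1NI\Big).$$
Then $N=n+1$, and $u$ becomes an isometry after rescaling the metric of $M$ by a constant.
\end{lem}

\begin{proof}
Let $u_i=du(e_i)$ for an orthonormal basis $(e_i)$ of the tangent space at a point. The product rule gives
$$\Delta(uu^{t})=(\Delta u)u^{t}+u(\Delta u)^{t}-2\sum_iu_iu_i^{t}.$$
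Multiply on both sides by the projection $Q=I-uu^{t}$. Since $Qu=0$ and $Qu_i=u_i$, the hypothesis becomes
$$\sum_iu_iu_i^{t}=\frac{b}{2N}\,Q.$$
The left hand side has rank at most $n$, and $Q$ has rank $N-1$. So $N=n+1$. The identity now says that $du$ is $(b/2N)^{1/2}$ times an isometry onto the tangent space of $S^n$. After rescaling, $u$ is a local isometry from a closed connected manifold to $S^n$, hence a covering. Since $S^n$ is simply connected, $u$ is an isometry.
\end{proof}

\subsection{The proof of Theorem \ref{involution}}
Let $\varphi_1,\ldots,\varphi_N$ be real orthonormal odd eigenfunctions with eigenvalues $\alpha_1,\ldots,\alpha_N$, and let $\varphi=(\varphi_1,\ldots,\varphi_N)^{t}$. Regard the $\varphi_a$ as sections of the trivial real line bundle. Then $\rho=|\varphi|$, and the modulus is $R=\varphi\varphi^{t}/|\varphi|$, extended by zero where $\varphi=0$. The function $R$ is even.

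Put $A=\int R$. Lemma \ref{exclusion} with $f=1$ and $r=1$ gives $\|A\|^2\leq 1$. The entries of $R-A$ are even and have mean zero, and $\int\|R-A\|^2=N-\|A\|^2$. By Proposition \ref{geometric side}, we have
$$2\sum_{a=1}^N\alpha_a\geq\int\|dR\|^2+\int|d\rho|^2\geq\beta\big(N-\|A\|^2\big)+\int|d\rho|^2\geq(N-1)\beta.$$
This is the inequality of the theorem.

Suppose that equality holds and $N\geq n+1$. Then $\rho$ is constant, so $\rho=\sqrt N$. Moreover, the entries of $R-A$ lie in the eigenspace of $\beta$. The map $u=\varphi/\sqrt N$ takes values in $S^{N-1}$, and we have $R=\sqrt N\,uu^{t}$ and $A=I/\sqrt N$. So Lemma \ref{rigidity} applies with $b=\beta$. It shows that $N=n+1$ and that $u$ identifies $M$ with a round sphere. Finally, $u\circ\sigma=-u$, so $\sigma$ is the antipodal map. \qed

\subsection{The proof of Theorem \ref{cubic}}
Let $\varphi=(\varphi_1,\ldots,\varphi_N)^{t}$ be a real orthonormal basis of the eigenspace of $\lambda$. Here we work with the square of the modulus. Put $P=\varphi\varphi^{t}$ and $h=|\varphi|^2$. Then
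$$\int P=I,\qquad \|P\|^2=h^2,\qquad\|dP\|^2=2h|d\varphi|^2+\frac12|dh|^2.$$
Pairing the equation $\Delta\varphi=\lambda\varphi$ with $h\varphi$ and integrating by parts, we get $\lambda\int h^2=\int(h|d\varphi|^2+\frac12|dh|^2)$. Therefore
\begin{equation}\label{sum rule}
\int\|dP\|^2=2\lambda\int h^2-\frac12\int|dh|^2.
\end{equation}
By polarization, the hypothesis implies that $\int\varphi_a\varphi_b\varphi_c=0$ for all $a,b,c$. So the entries of $P-I$ are orthogonal to the constants and to the eigenspace of $\lambda$. It follows that
\begin{equation}\label{gap}
\int\|dP\|^2\geq\lambda'\int\|P-I\|^2=\lambda'\Big(\int h^2-N\Big).
\end{equation}
We also have $\int h^2\geq(\int h)^2=N^2$. Combining this with \eqref{sum rule} and \eqref{gap}, we obtain
$$\lambda'\Big(1-\frac1N\Big)\leq\lambda'\Big(1-\frac{N}{\int h^2}\Big)\leq 2\lambda.$$
This is the inequality of the theorem.

If equality holds, then $h$ is the constant $N$, and \eqref{gap} is an equality. The latter means that $\Delta P=\lambda'(P-I)$. When $N\geq n+1$, Lemma \ref{rigidity} applies to $u=\varphi/\sqrt N$ with $b=\lambda'$, and $M$ is a round sphere. \qed

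\appendix

\section{The proof of Lemma \ref{matrix lemma}}

Let $X$ and $Y$ be self-adjoint operators on a finite dimensional inner product space. Let $(x_i)$ and $(y_j)$ be orthonormal bases of eigenvectors of $X$ and $Y$, with eigenvalues $a_i$ and $b_j$. For any real function $\phi$, we have $\langle x_i,(\phi(X)-\phi(Y))y_j\rangle=(\phi(a_i)-\phi(b_j))\langle x_i,y_j\rangle$. Hence
$$\|\phi(X)-\phi(Y)\|^2=\sum_{i,j}\big(\phi(a_i)-\phi(b_j)\big)^2|\langle x_i,y_j\rangle|^2.$$
Comparing the cases $\phi(t)=|t|$ and $\phi(t)=t$, we get
\begin{equation}\label{self-adjoint}
\big\||X|-|Y|\big\|^2\leq\|X-Y\|^2.
\end{equation}

Now take the following operators on $\BF^N\oplus F$:
$$X=\begin{pmatrix}0&S^{\ast}\\ S&0\end{pmatrix},\qquad Y=\begin{pmatrix}0&T^{\ast}\\ T&0\end{pmatrix}.$$
The operator $X^2$ is block diagonal with blocks $S^{\ast}S$ and $SS^{\ast}$. So $|X|$ is block diagonal with blocks $|S|$ and $|S^{\ast}|$, and similarly for $|Y|$. Thus \eqref{self-adjoint} reads
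$$\big\||S|-|T|\big\|^2+\big\||S^{\ast}|-|T^{\ast}|\big\|^2\leq 2\|S-T\|^2.$$
The operators $|S^{\ast}|$ and $|T^{\ast}|$ have norms $\|S\|$ and $\|T\|$. By the triangle inequality, the second term on the left is at least $(\|S\|-\|T\|)^2$. This gives Lemma \ref{matrix lemma}.

\end{document}
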